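\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\vol}{vol}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title{Volume Loss in the Reduction of Right-Angled Hyperbolic Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inoue showed that a compact right-angled hyperbolic polyhedron can be reduced to L\"obell polyhedra by operations which do not increase volume. This article makes that theorem quantitative. Surgery on an edge of length $\ell$ is shown to remove more than $\pi\ell/4$ of volume. A polyhedron with $V$ vertices is shown to have volume at least $\frac{5v_3}{18}(V-10)$, where $v_3$ is the volume of the regular ideal tetrahedron. This raises Atkinson's coefficient $0.1144\ldots$ to $0.2819\ldots$, and no coefficient above $\frac{5v_3}{16}=0.3171\ldots$ is possible. When every prismatic 5--circuit encircles a face, the optimal coefficient $\frac{5v_3}{16}$ is obtained.
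\end{abstract}

\maketitle

\section{Introduction}

A compact right-angled polyhedron in $\HH^3$ is determined by its combinatorics, and so its volume ought to be legible from its 1--skeleton. The basic structural result in this direction is due to Inoue \cite[Theorem 9.1]{I1}. It says that two operations, edge surgery and decomposition, reduce any such polyhedron to a collection of L\"obell polyhedra $L(n)$, and that the total volume never goes up along the way. Inoue later used it to list the 825 smallest examples \cite{I2}. Buchstaber and Erokhovets \cite{BE}, building on work of Barnette, sharpened the combinatorial half of the theorem by showing that only $L(5)$ and $L(6)$ are needed at the end, unless one starts with a L\"obell polyhedron.

None of this says how much volume is lost. A polyhedron with a million faces may be reduced to a single copy of $L(6)$, and the resulting inequality is then only $\vol(P)\geq 6.02$. This article will estimate the loss, both at a single step and over the whole reduction.

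The second task amounts to bounding the volume from below in terms of the number $V$ of vertices. Let $v_3=1.01494\ldots$ and $v_8=3.66386\ldots$ be the volumes of the regular ideal tetrahedron and octahedron. Atkinson \cite[Theorem 2.3]{At} proved that
$$\frac{v_8}{32}(V-8)\leq \vol(P)<\frac{5v_3}{8}(V-10).$$
The upper bound is asymptotically sharp, and its constant term has been refined in \cite{EV1} and \cite{ABVE}. The lower bound was improved for $V\leq 56$ by Repov\v s and Vesnin \cite{RV}, but its coefficient $\frac{v_8}{32}=0.1144\ldots$ appears to be the best one known. Egorov and Vesnin \cite{EV2} recently showed that the set of ratios $\vol(P)/V$ is discrete below $\frac{v_8}{32}$ and dense in $[\frac{5v_3}{16},\frac{5v_3}{8}]$. They ask what happens between $\frac{v_8}{32}$ and $\frac{5v_3}{16}$.

The approach taken here is to stand the polyhedron on one of its faces and cut it into truncated boxes. The volume of such a box satisfies a convexity inequality, which gives the estimate for edge surgery at once. It also shows that every way of assigning Euclidean angles to the boxes yields a lower bound for the volume. This part of the method is borrowed. It is the variational principle for circle patterns of Colin de Verdi\`ere \cite{CdV}, Rivin \cite{Riv}, Chow and Luo \cite{CL}, and Bobenko and Springborn \cite{BS}. Its use for lower bounds is familiar from the Casson--Rivin theory of angle structures \cite{FG}. The special case needed will be proved directly.

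The new ingredient is a way of choosing the angles. The faces are sorted by their distance from the base, and a counting inequality is proved for the faces whose distance lies in a given interval. Averaging over all intervals of a fixed length then turns the number of faces into volume. The outcome is the main result of this article:

\smallskip
\noindent{\bf Theorem \ref{main}.} {\sl Let $P_0$ be a compact right-angled hyperbolic polyhedron with $V$ vertices and $N$ nontrivial prismatic 5--circuits. Then $P_0$ can be reduced to a union $P_k$ of L\"obell polyhedra, through unions $P_1,\dots,P_k$ of nonincreasing volume, by $s$ edge surgeries and $d$ decompositions, in such a way that:
\begin{enumerate}
\item A surgery on an edge of length $\ell$ lowers the volume by more than $\frac{\pi}{4}\ell$.
\item $\vol(P_0)-\vol(P_k)\geq\max\left\{\frac{5v_3}{9}(s-3d-4),\ \frac{5v_3}{8}(s-2d-2N-4)\right\}$.
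\item $\vol(P_0)\geq\max\left\{\frac{5v_3}{18}(V-10),\ \frac{5v_3}{16}(V-12-4N)\right\}$.
\end{enumerate}
In particular, $\vol(P_0)>\vol(L(n))$ whenever $9n\leq 2(V-10)$ or $4n\leq V-12-4N$.}
\smallskip

The polyhedron $L(n)$ has $4n$ vertices, so $P_0$ is now compared with a L\"obell polyhedron of nearly its own size. The first bound in (3) exceeds Atkinson's for every polyhedron, and its coefficient is at least $\frac89$ of the best possible one. The coefficient in the second bound is the best possible. This settles the question of Egorov and Vesnin on more than four fifths of their interval:

\smallskip
\noindent{\bf Corollary \ref{spectrum}.} {\sl For each $\omega<\frac{5v_3}{18}$, only finitely many compact right-angled hyperbolic polyhedra satisfy $\vol(P)\leq\omega V$. Among those with $N=0$ the same holds for each $\omega<\frac{5v_3}{16}$, and it fails for $\omega=\frac{5v_3}{16}$.}
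\smallskip

Combined with Inoue's computed list, the theorem also shows that the dodecahedron has the least volume per vertex (Corollary \ref{dodeca}).

The optimal coefficient for the class of all compact right-angled polyhedra is not determined here. It lies between $\frac{5v_3}{18}$ and $\frac{5v_3}{16}$, and the gap is caused entirely by polyhedra with many nontrivial prismatic 5--circuits. Polyhedra with ideal vertices are not considered.

\section{Definitions and Notations}

From now on, {\it right-angled polyhedron} means a compact convex polyhedron in $\HH^3$ with all dihedral angles equal to $\frac\pi2$. Such a polyhedron $P$ is trivalent, so the dual of its boundary is a triangulation $P^*$ of the sphere. The vertices of $P^*$ will be called {\it nodes}. Thus nodes are faces of $P$, and triangles are vertices of $P$. The {\it link} of a node $u$ is the cycle formed by its neighbors, and $\deg u$ is its length. If $P$ has $V$ vertices then it has $\frac V2+2$ faces.

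A {\it cycle} in $P^*$ is a simple closed edge path. It is {\it separating} if there are nodes on both sides of it. A {\it prismatic $k$--circuit} is a cycle of length $k$, no two edges of which lie in a common triangle. A prismatic 5--circuit is {\it nontrivial} if it has at least two nodes on each side, that is, if it does not merely encircle a face. The number of these is denoted $N(P)$.

Let $\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt$, so that $v_3=3\Lambda(\frac\pi3)=2\Lambda(\frac\pi6)$. For $0\leq\beta\leq\frac\pi2$, put
$$f(\beta)=\int_0^\beta\log\cot t\,dt=\Lambda(\beta)+\Lambda\left(\frac\pi2-\beta\right).$$
Then $f(0)=0$, $f(\frac\pi2-\beta)=f(\beta)$ and $f(\frac\pi6)=\frac56v_3$. Finally, $x_+$ denotes $\max\{x,0\}$.

\section{Right-Angled Hyperbolic Polyhedra}

This section collects the known facts which will be used. By theorems of Pogorelov \cite{Pog} and Andreev \cite{And}, a right-angled polyhedron has no prismatic 3 or 4--circuits, and is determined up to isometry by its combinatorial type. Its faces are right-angled polygons with at least five sides, and at least twelve of them are pentagons \cite[Section 3]{I1}.

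\begin{lemma}\label{sep}
If $P$ is right-angled, then every separating cycle of $P^*$ has length at least 5, and every separating cycle of length 5 is a prismatic 5--circuit.
\end{lemma}

\begin{proof}
Let $Z$ be a shortest separating cycle, and suppose that a triangle contains two of its edges. If $Z$ has length 3, then it bounds this triangle and does not separate. Otherwise, trading the two edges for the third edge of the triangle gives a shorter separating cycle. So $Z$ is prismatic, and both claims follow.
\end{proof}

\noindent{\bf L\"obell Polyhedra:} For $n\geq5$, the polyhedron $L(n)$ has two $n$--gonal faces, separated by two rings of $n$ pentagons. It has $4n$ vertices, and $L(5)$ is the dodecahedron. Vesnin's volume formula (\cite{V}, see also \cite[Theorem 4.1]{I1}) gives
\begin{equation}\label{lobvol}
\vol(L(5))=4.3062\ldots,\quad\vol(L(6))=6.0230\ldots,\quad\lim_{n\to\infty}\frac{\vol(L(n))}{4n}=\frac{5v_3}{16}.
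\end{equation}

\begin{lemma}\label{lobN}
$N(L(n))=0$.
\end{lemma}

\begin{proof}
Call the two $n$--gons the poles. Let $Z$ be a prismatic 5--circuit, which has no chords by Lemma \ref{sep}. The poles are at distance 3, so $Z$ contains at most one of them. If it contains one, then it continues with two nodes of the adjacent ring and two consecutive nodes of the other ring, and it is the link of a pentagon. If it contains neither, then it separates the poles, because every other node is adjacent to a pole. An edge between ring nodes advances at most $\frac1n$ of a turn around the poles, with equality only within a ring. So $n=5$ and $Z$ is the link of a pole.
\end{proof}

\noindent{\bf The Operations:} {\it Edge surgery} erases an edge, merges the two faces containing it, and smooths away its endpoints. It lowers $V$ by 2. It will only be applied when the result is again right-angled, which is to say along the very good edges of \cite{I1}.

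{\it Composition} glues two right-angled polyhedra combinatorially along faces with equally many sides, and erases the boundary of the glued face. Composition with a dodecahedron raises $V$ by 10. The inverse operation is {\it decomposition}. The following is \cite[Theorem 6.4]{I1}, which rests on work of Agol, Storm and Thurston \cite{AST}.

\begin{theorem}\label{decomp}
If $P$ is a composition of the right-angled polyhedra $Q_1$ and $Q_2$, then $\vol(P)\geq\vol(Q_1)+\vol(Q_2)$.
\end{theorem}

The next result is due to Buchstaber and Erokhovets \cite{BE}, and is also stated in \cite[Theorem B.9]{BEMPP}. In those papers the inverse surgeries are called $(2,k)$--truncations and the compositions are called connected sums.

\begin{theorem}\label{BEthm}
A right-angled polyhedron which is not a L\"obell polyhedron can be built from $L(5)$ or $L(6)$ by a sequence of inverse edge surgeries and compositions with a dodecahedron, all intermediate polyhedra being right-angled.
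\end{theorem}

\section{Truncated Boxes}

Let $h=(h_1,h_2,h_3)\in(0,\infty)^3$, and put
$$m_i=\cosh h_i,\qquad m_0=\sqrt{m_1^2+m_2^2+m_3^2-1},\qquad\xi_i=m_i/m_0.$$
In the Klein model of $\HH^3$, define the {\it truncated box}
$$\Pi(h)=\{x\in\mathbb R^3:0\leq x_i\leq\xi_i\text{ for all }i,\ \ \xi\cdot x\leq1\}.$$
Since $|\xi|>1$ and $\xi_i^2+\xi_j^2<1$ for $i\neq j$, the plane $\xi\cdot x=1$ cuts off only the corner $\xi$, and $\Pi(h)$ is a compact hyperbolic polyhedron. It has three {\it tops} $x_i=0$, three {\it sides} $x_i=\xi_i$, and a triangular {\it base}. Its volume will be denoted $W(h)$.

Let $e_0,\dots,e_3$ be the standard basis of Minkowski space, with $e_0$ timelike. The outward normals are $-e_i$ for the tops, $m_ie_0+m_0e_i$ for the sides, and the unit vector $m=\sum_{i=0}^3m_ie_i$ for the base. Taking inner products shows that all dihedral angles are right, except for those between two sides. For $\{i,j,k\}=\{1,2,3\}$, the $j$th and $k$th sides meet along the common perpendicular of the base and the $i$th top. This edge has length $h_i$, and its dihedral angle $\alpha_i=\alpha_i(h)$ is given by
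\begin{equation}\label{angle}
\cos\alpha_i=\left(1+\frac{\sinh^2h_i}{\cosh^2h_j}\right)^{-1/2}\left(1+\frac{\sinh^2h_i}{\cosh^2h_k}\right)^{-1/2}.
\end{equation}
The $\alpha_i$ are also the angles of the base. Schl\"afli's differential formula (see \cite{AVS}) reads
\begin{equation}\label{schlafli}
dW=-\frac12\sum_ih_i\,d\alpha_i.
\end{equation}

The following convexity is well known in the language of circle patterns; compare \cite{CL}.

\begin{lemma}\label{convex}
For all $h,h'\in(0,\infty)^3$,
$$W(h)\geq W(h')+\frac12\sum_ih_i\bigl(\alpha_i(h')-\alpha_i(h)\bigr),$$
and the inequality is strict if $h\neq h'$.
\end{lemma}

\begin{proof}
Let $\Psi(h)=W(h)+\frac12\sum h_i\alpha_i(h)$. By (\ref{schlafli}), the gradient of $\Psi$ is $\frac12\alpha$, so its Hessian is $\frac12(\partial\alpha_i/\partial h_j)$. By (\ref{angle}), $\alpha_i$ has positive derivative with respect to each of the ratios $\sinh h_i/\cosh h_j$, $j\neq i$. Hence the off-diagonal entries of the Hessian are negative. In the direction $(1,1,1)$, each ratio has logarithmic derivative $\coth h_i-\tanh h_j>0$. Hence the row sums are positive. The Hessian is therefore diagonally dominant and positive definite. The claim is the inequality $\Psi(h)\geq\Psi(h')+\nabla\Psi(h')\cdot(h-h')$.
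\end{proof}

Sending $h'$ to infinity gives an explicit version.

\begin{lemma}\label{euclid}
Let $\beta_1,\beta_2,\beta_3\geq0$ have sum $\frac\pi2$. Then for all $h$,
$$4W(h)\geq\sum_if(\beta_i)+2\sum_ih_i\left(\frac\pi2-\alpha_i(h)-\beta_i\right).$$
\end{lemma}

\begin{proof}
By continuity, it may be assumed that $\beta$ lies in the open triangle $B$ where all $\beta_i$ are positive. Put $\eta_i=\frac12\log\cot\beta_i$, and for large $t$ let $h^t(\beta)=(\eta_1+t,\eta_2+t,\eta_3+t)$. With $\varepsilon=e^{-2t}$,
$$\frac{\sinh(\eta_i+t)}{\cosh(\eta_j+t)}=e^{\eta_i-\eta_j}\,\frac{1-\varepsilon e^{-2\eta_i}}{1+\varepsilon e^{-2\eta_j}}.$$
So $\alpha_i(h^t(\beta))$ is a smooth function of $(\beta,\varepsilon)$ up to and including $\varepsilon=0$. Since
$$1+\cot\beta_i\tan\beta_j=\frac{\cos\beta_k}{\sin\beta_i\cos\beta_j},$$
formula (\ref{angle}) becomes $\cos\alpha_i=\sin\beta_i$ at $\varepsilon=0$. Therefore $\alpha_i(h^t(\beta))=\frac\pi2-\beta_i+O(e^{-2t})$ in the $C^1$ sense on compact subsets of $B$. Because $\sum d\beta_i=0$, formula (\ref{schlafli}) now gives
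$$d\bigl(W\circ h^t\bigr)=\frac14\sum_i\log\cot\beta_i\,d\beta_i+O(te^{-2t}).$$
It follows that for any $\beta,\beta'\in B$,
$$\lim_{t\to\infty}\Bigl(4W(h^t(\beta))-4W(h^t(\beta'))\Bigr)=\sum_if(\beta_i)-\sum_if(\beta_i').$$
Now $W\geq0$, and the last sum tends to 0 as $\beta'\to(\frac\pi2,0,0)$. Hence $\liminf_{t\to\infty}4W(h^t(\beta))\geq\sum f(\beta_i)$. Apply Lemma \ref{convex} with $h'=h^t(\beta)$ and let $t\to\infty$.
\end{proof}

\section{Cutting a Polyhedron into Boxes}

Let $P$ be a right-angled polyhedron, and choose a face $F$, to be called the {\it floor}. The faces adjacent to $F$ are {\it walls}, and the faces disjoint from $F$ are {\it upper faces}. A vertex is an {\it upper vertex} if its three faces are upper faces. The {\it height} $h_A$ of an upper face $A$ is the distance between the planes of $A$ and $F$. For an upper vertex $T$, let $h_T$ be the triple of heights of its faces. If $A$ is one of these, let $\alpha_{T,A}$ be the corresponding angle of $\Pi(h_T)$.

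\begin{theorem}\label{tiling}
The heights are positive, and $P$ is tiled by copies of the truncated boxes $\Pi(h_T)$, one for each upper vertex $T$. Their bases tile $F$. For every upper face $A$,
\begin{equation}\label{anglesum}
\sum_T\left(\frac\pi2-\alpha_{T,A}\right)=\frac\pi2(\deg A-4),
\end{equation}
where the sum is over the upper vertices of $A$.
\end{theorem}

\begin{proof}
Each face is orthogonal to its neighbors, so orthogonal projection to the plane of a face maps $P$ into that face. Let $A$ be an upper face. Projecting $A$ to $F$ and back gives a continuous map $A\to A$, which has a fixed point $p_A$. The segment from $p_A$ to its projection in $F$ is nondegenerate, lies in $P$, and is orthogonal to both planes. So it is their common perpendicular, and $h_A>0$.

Let $B$ be a face adjacent to $A$. If $B$ is a wall, then its plane is orthogonal to both $A$ and $F$. It therefore contains the common perpendicular, and $p_A\in A\cap B$. Conversely, if $p_A\in A\cap B$, then the common perpendicular lies in $B$, and $B$ is a wall. Thus the edges of $A$ containing $p_A$ are exactly those shared with walls.

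Drop perpendiculars from $p_A$ to the edges of the right-angled polygon $A$. Their feet lie on the edges, and they cut $A$ into quadrilaterals, one at each vertex. A quadrilateral is degenerate exactly when $p_A$ lies on an edge through its vertex, that is, when the vertex is not an upper vertex.

Let $T=A_1\cap A_2\cap A_3$ be an upper vertex. Place $T$ at the origin of the Klein model, with $P$ in the positive octant and $A_i$ in the plane $x_i=0$. The outward unit normal of $F$ has inner product $-\cosh h_{A_i}$ with $-e_i$, and negative inner product with $e_0$. So it is the vector $m$ of Section 4 for $h=h_T$. Consequently $p_{A_1}=(0,\xi_2,\xi_3)$, and similarly for $A_2$ and $A_3$, and the three quadrilaterals at $T$ are the tops of $\Pi(h_T)$. The geodesics orthogonal to $F$ are the lines through $\xi$. Hence $\Pi(h_T)$ is the union of the perpendiculars dropped from these quadrilaterals to $F$.

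An inward ray orthogonal to $F$ at a point of $F$ cannot cross the plane of a wall, so it leaves $P$ at a unique point, which lies on an upper face. This proves the statements about tilings.

Finally, $\alpha_{T,A}$ is the angle at $p_A$ of the quadrilateral at $T$. These angles add up to $2\pi$, $\pi$ or $\frac\pi2$, according as $p_A$ lies on zero, one or two edges of $A$. In these three cases $A$ has $\deg A$, $\deg A-2$ or $\deg A-3$ upper vertices, and each case gives (\ref{anglesum}).
\end{proof}

\begin{corollary}\label{lobupper}
$\vol(L(n))<\frac{5v_3}{16}\cdot4n$ for all $n\geq5$.
\end{corollary}

\begin{proof}
Take an $n$--gon as the floor. By symmetry, $L(n)$ consists of $n$ congruent boxes, with angles $(\frac{2\pi}n,\frac\pi4,\frac\pi4)$. By Lemma \ref{convex}, the volume of this box increases strictly with $n$. Now use the limit in (\ref{lobvol}).
\end{proof}

\section{Edge Surgery}

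Inoue \cite[Section 8]{I1} proved that edge surgery lowers volume by constructing a deformation through obtuse polyhedra. Comparing boxes instead gives bounds on both sides.

\begin{theorem}\label{surgery}
Let the right-angled polyhedron $P'$ be obtained from the right-angled polyhedron $P$ by surgery on an edge $e$ of length $\ell$. Let $C$ and $D$ be the faces which meet $e$ only in an endpoint, and let $\ell'$ be the distance between their planes in $P'$. Then
$$\frac\pi4\,\ell<\vol(P)-\vol(P')<\frac\pi4\,\ell'.$$
\end{theorem}

\begin{proof}
The edge $e$ is orthogonal to both $C$ and $D$. Take $C$ as the floor in both polyhedra, and denote heights in $P'$ by $h'$. Then $D$ is an upper face, $h_D=\ell$ and $h'_D=\ell'$.

The surgery merges two walls. So $P$ and $P'$ have the same upper faces and the same upper vertices. The degree of $D$ drops by one, and the degrees of the other upper faces do not change. By (\ref{anglesum}), the sum $\sum_T\alpha_{T,A}$ is larger by $\frac\pi2$ in $P'$ when $A=D$, and is unchanged otherwise. In particular, $h_T\neq h'_T$ for some $T$. Summing Lemma \ref{convex} over the upper vertices gives
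$$\vol(P)>\vol(P')+\frac12\cdot h_D\cdot\frac\pi2.$$
Exchanging $h$ and $h'$ gives the other inequality.
\end{proof}

\section{Counting Faces}

In this section and the next, the floor $F$ is a pentagon. Let $X$ be the set of upper faces, regarded as nodes of $P^*$. Then $|X|=\frac V2-4$.

For $Y\subset X$, let $n_i(Y)$ be the number of triangles of $P^*$ with exactly $i$ nodes in $Y$. Let $\chi(Y)$ be the Euler characteristic of the subcomplex spanned by $Y$. Connectedness and components of $Y$ will refer to this subcomplex. It has $\frac12(n_2+3n_3)$ edges, so
\begin{equation}\label{chi}
\chi(Y)=|Y|-\tfrac12\bigl(n_2(Y)+n_3(Y)\bigr).
\end{equation}
Define
\begin{equation}\label{delta}
\delta(Y)=\sum_{u\in Y}(\deg u-4)-n_3(Y)=n_1(Y)-4\chi(Y).
\end{equation}
The two expressions agree by (\ref{chi}), since $\sum_{u\in Y}\deg u=n_1+2n_2+3n_3$. Each of $n_1$, $\chi$ and $\delta$ is additive over components. Summing (\ref{anglesum}) over $X$ shows that $\frac\pi2\delta(X)$ is the total area of the bases of the boxes. This is the area $\frac\pi2$ of $F$, and so
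$$\delta(X)=1.$$

Call a connected set $C\subset X$ {\it pentagonal} if $n_1(C)=5$ and $\chi(C)=1$.

\begin{lemma}\label{pent}
Let $C\subset X$ be connected and nonempty.
\begin{enumerate}
\item If $C$ is not pentagonal, then $\delta(C)\geq2$ and $n_1(C)\geq6\chi(C)$.
\item If $C$ is pentagonal, then there is a prismatic 5--circuit $Z$ such that $C$ is the set of all nodes on the side of $Z$ away from $F$. The triangles counted by $n_1(C)$ are the five triangles on that side with an edge in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected proper subcomplex of the sphere has $\chi\leq1$. Let $\Delta$ be the union of the triangles having a node in $C$. Each boundary edge of $\Delta$ is the edge opposite $C$ in a triangle counted by $n_1(C)$. The boundary edges form a graph with even degrees, hence an edge-disjoint union of cycles. Since $C$ lies in the interior of $\Delta$ and $F$ lies outside $\Delta$, one of these cycles, $Z$, separates $F$ from a node of $C$. By Lemma \ref{sep}, $n_1(C)\geq5$. This proves (1).

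Suppose that $C$ is pentagonal. Then $Z$ has length 5 and is the whole boundary of $\Delta$. So $\Delta$ is a disk bounded by $Z$, and the triangles counted by $n_1(C)$ are as described. Suppose that an interior node $u$ of $\Delta$ is not in $C$. It lies in none of those five triangles, so every triangle at $u$ has two nodes in $C$. The link of $u$ then lies in $C$ and separates $u$ from $F$. This forces $\chi(C)\leq0$, a contradiction.
\end{proof}

Now fix sets $S\subset S'\subset X$. Let $L=S'\setminus S$, and let $U$ be the set of all nodes of $P^*$ outside $S'$. Triangles will be counted according to the positions of their nodes. For example, $[SLL]$ is the number of triangles with one node in $S$ and two in $L$. The aim is to bound $|L|$ without using any triangle that has two nodes in $S$.

\begin{lemma}\label{peel}
There is a set $R$ with $S\subset R\subset S'$, every component of which meets $S$, such that
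$$|L|\leq[LLL]+[SLL]+\tfrac12[SLU]+\delta(S')-2\chi(S)+\nu-\tau.$$
Here $\nu$ is the number of pentagonal components of $R$, and $\tau$ is the number of components of $R$ which consist of a single node having a neighbor in $L$.
\end{lemma}

\begin{proof}
For $u\in L$, let $j(u)$ be half the number of triangles at $u$ with exactly one node in $S$. Unless the link of $u$ lies entirely in $S$, this is the number of maximal arcs of that link with all nodes in $S$. For $S\subset Y\subset S'$, put
$$\Phi(Y)=\delta(Y)+n_3(Y\setminus S)+\sum_{u\in Y\setminus S}\bigl(j(u)-1\bigr).$$
Then $\Phi(S')=\delta(S')+[LLL]+[SLL]+\frac12[SLU]-|L|$. So it must be shown that $\Phi(S')\geq2\chi(S)-\nu+\tau$.

Starting from $Y=S'$, remove nodes $u\in Y\setminus S$ one at a time, for as long as there is one which satisfies either of the following conditions:
\begin{enumerate}
\item[(a)] $u$ has no neighbor in $S$.
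\item[(b)] $u$ has a neighbor in $S$, and $Y$ meets the link of $u$ in at least two maximal arcs.
\end{enumerate}
Let $R$ be the set which remains. By (a), every component of $R$ meets $S$.

\smallskip
{\bf Step 1: $\Phi(S')\geq\Phi(R)+\tau$.} Consider the removal of $u$ from $Y$. Let $q$ be the number of triangles at $u$ with all nodes in $Y$, and let $q_0$ be the number of these with no node in $S$. The removal lowers $\Phi$ by
$$\lambda(u)=(\deg u-4-q)+q_0+j(u)-1.$$
In case (a), $q=q_0$ and $\lambda(u)=\deg u-5\geq0$. In case (b), at least four edges of the link have an endpoint outside $Y$. So $\deg u-4-q\geq0$, and $\lambda(u)\geq j(u)-1\geq0$.

Let $\{z\}$ be a component counted by $\tau$. Then $z\in S$, it has no neighbors in $S$, and all of its neighbors in $L$ get removed. Charge $z$ to the last of these. Suppose that $u$ receives $r\geq1$ charges, so that it is removed under (b). At that moment $u$ is the only neighbor in $Y$ of each node charged to it. Hence each of these nodes is by itself a maximal arc of $Y$, and of $S$, in the link of $u$. In particular $j(u)\geq r$. If $j(u)\geq r+1$, then $\lambda(u)\geq r$. If $j(u)=r$, then $u$ has no other neighbors in $S$, so $q=q_0$ and $\lambda(u)=\deg u-5+r\geq r$. Adding over all removals completes the step.

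\smallskip
{\bf Step 2: $\Phi(R)\geq2\chi(S)-\nu$.} Let $M=R\setminus S$, and let $O$ be the set of nodes outside $R$. No node of $M$ can be removed, so the link of each has at most two edges joining $R$ to $O$. Summing over $M$ gives
$$[SMO]+2[MMO]\leq2|M|.$$
By (\ref{chi}),
$$2\chi(R)-2\chi(S)=2|M|-[MMM]-[SMM]-[MMO]-[SMO].$$
Therefore
\begin{align*}
\Phi(R)&=\delta(R)+[MMM]+[SMM]+\tfrac12[SMO]-|M|\\
&=\delta(R)-2\chi(R)+2\chi(S)+\bigl(|M|-[MMO]-\tfrac12[SMO]\bigr)\\
&\geq n_1(R)-6\chi(R)+2\chi(S).
\end{align*}
By Lemma \ref{pent}, a component of $R$ contributes $-1$ to $n_1(R)-6\chi(R)$ if it is pentagonal, and at least 0 otherwise. This ends the proof of Lemma \ref{peel}.
\end{proof}

Let $\nu^*$ be the number of pentagonal components of $R$ which have at least two nodes, and which contain or are adjacent to a node of $L$.

\begin{theorem}\label{window}
With this notation,
\begin{align}
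|L|&\leq[LLL]+\tfrac35[SLL]+\delta(S')+\tfrac75\delta(S),\label{w1}\\
|L|&\leq[LLL]+\tfrac12[SLL]+\delta(S')+\tfrac12\delta(S)+\nu^*.\label{w2}
\end{align}
\end{theorem}

\begin{proof}
For a component $C$ of $S$, put
$$\mu(C)=\tfrac25[CLL]+\tfrac12[CLU]-2\chi(C)+1.$$
Since $\nu$ is at most the number of components of $S$, Lemma \ref{peel} gives
$$|L|\leq[LLL]+\tfrac35[SLL]+\delta(S')+\sum_C\mu(C).$$
So (\ref{w1}) will follow from the inequality $\mu(C)\leq\frac75\delta(C)$. There are two cases.

\smallskip
{\bf Case A:} Suppose that $C$ is not pentagonal. Then $\delta(C)\geq2$, and
$$\mu(C)\leq\tfrac12n_1(C)-2\chi(C)+1=\tfrac12\delta(C)+1\leq\delta(C).$$

{\bf Case B:} Suppose that $C$ is pentagonal, so that $\delta(C)=1$. Let $Z$ be its 5--circuit. Suppose that $r$ nodes of $Z$ lie in $L$, and that $p$ edges of $Z$ have both endpoints in $L$. Then $[CLL]=p$ and $[CLU]=2r-2p$, so $\mu(C)=r-\frac35p-1$. If $r\leq2$, this is at most 1. If $r=3$, $4$ or $5$, then $p$ is at least $1$, $3$ or $5$ respectively, and $\mu(C)$ is at most $\frac75$, $\frac65$ or $1$.

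\smallskip
To prove (\ref{w2}), note that $n_1(S)=[SLL]+[SLU]+[SUU]$. So Lemma \ref{peel} can be written as
$$|L|\leq[LLL]+\tfrac12[SLL]+\delta(S')+\tfrac12\delta(S)+\bigl(\nu-\tau-\tfrac12[SUU]\bigr).$$
Consider a pentagonal component of $R$ which is not counted by $\nu^*$. Either it neither contains nor is adjacent to a node of $L$, in which case it contributes five triangles to $[SUU]$, or it is a single node counted by $\tau$. Hence the last bracket is at most $\nu^*$.
\end{proof}

\section{Lower Bounds for Volume}

The two inequalities of Theorem \ref{window} will be converted into volume by the same argument, using the two rows of constants below.
$$\begin{array}{c|cccc}
&b&\kappa&K&(\gamma_1,\gamma_2,\gamma_3)\\ \hline
\rule{0pt}{13pt}\text{for (\ref{w1})}&\frac35&\frac{12}5&\frac{20}9v_3&\left(\frac{7\pi}{24},\frac\pi8,\frac\pi{12}\right)\\[4pt]
\text{for (\ref{w2})}&\frac12&\frac32&\frac52v_3&\left(\frac\pi6,\frac\pi6,\frac\pi6\right)
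\end{array}$$
In each row, $\gamma_1+\gamma_2+\gamma_3=\frac\pi2$, $2\gamma_2=\pi b/\kappa$ and $2\gamma_3=\pi(1-b)/\kappa$.

\begin{lemma}\label{numbers}
In each row, $f(\gamma_1)+f(\gamma_2)+f(\gamma_3)\geq K$ and $2f(\gamma_2)\geq bK$.
\end{lemma}

\begin{proof}
For the second row, this follows from $f(\frac\pi6)=\frac56v_3$. For the first, recall that $\log\frac{\tan t}t$ is a power series in $t^2$ with positive coefficients and no constant term. Since $\log\frac4\pi<\frac25(\frac\pi4)^2$, it is at most $\frac25t^2$ on $(0,\frac\pi4]$. So on this interval,
$$f(\beta)\geq\beta(1-\log\beta)-\tfrac2{15}\beta^3.$$
This gives $f(\frac{7\pi}{24})=f(\frac{5\pi}{24})>0.8945$, $f(\frac\pi8)>0.7516$ and $f(\frac\pi{12})>0.6102$. The sum exceeds $2.2563$, while $K<2.2555$ and $bK<1.36$.
\end{proof}

\begin{theorem}\label{lower}
If $P$ is a right-angled polyhedron with $V$ vertices, then
$$\vol(P)\geq\frac{5v_3}{18}(V-10)\qquad\text{and}\qquad\vol(P)\geq\frac{5v_3}{16}\bigl(V-12-4N(P)\bigr).$$
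\end{theorem}

\begin{proof}
Fix a row of constants and put $H=\kappa K/\pi$. Then $2\gamma_2=bK/H$ and $2\gamma_3=(1-b)K/H$. For an upper vertex $T$, order its heights as $h_1\leq h_2\leq h_3$, and put $a_T=h_2-h_1$ and $a_T'=h_3-h_1$. For real $t$, let $S_t=\{u\in X:h_u>t\}$. Define
$$I=\int_0^\infty\delta(S_t)\,dt,\qquad J=\sum_T\Bigl(b\,(H-a_T)_++(1-b)(H-a_T')_+\Bigr).$$
The quantity $J+\kappa I$ will be bounded above by the volume, and below by the number of faces.

\smallskip
{\bf Step 1: The volume.} By the first expression in (\ref{delta}),
$$I=\sum_{u\in X}(\deg u-4)h_u-\sum_Th_1.$$
For each $T$, choose a triple $\beta$ as in Lemma \ref{euclid}, and note that $2\sum h_i\beta_i=\pi h_1+2\beta_2a_T+2\beta_3a'_T$. Summing that lemma over $T$, and using Theorem \ref{tiling}, gives
$$4\vol(P)\geq\sum_T\Bigl(f(\beta_1)+f(\beta_2)+f(\beta_3)-2\beta_2a_T-2\beta_3a_T'\Bigr)+\pi I.$$
Make the choice
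$$\beta=\begin{cases}(\gamma_1,\gamma_2,\gamma_3)&\text{if }a_T'<H,\\(\frac\pi2-\gamma_2,\gamma_2,0)&\text{if }a_T<H\leq a_T',\\(\frac\pi2,0,0)&\text{if }H\leq a_T.\end{cases}$$
By Lemma \ref{numbers}, in each case the term belonging to $T$ is at least $K/H$ times the corresponding term of $J$. Since $\pi=\kappa K/H$,
\begin{equation}\label{volJ}
4\vol(P)\geq\frac KH\,(J+\kappa I).
\end{equation}

{\bf Step 2: The faces.} For $t>0$, apply Theorem \ref{window} to $S=S_t$ and $S'=S_{t-H}$. Then $L$ is the set of upper faces with height in $(t-H,t]$. Only finitely many pairs $(S,S')$ occur, and one set $R$ is fixed for each pair. Now integrate over $t>0$.

A face $u$ lies in $L$ for $t\in[h_u,h_u+H)$, so $\int|L|\,dt=H|X|$. An upper vertex is counted by $[LLL]$ when $h_3\leq t<h_1+H$, and by $[LLL]+[SLL]$ when $h_2\leq t<h_1+H$. Hence
$$\int_0^\infty\bigl([LLL]+b\,[SLL]\bigr)\,dt=J.$$
Since $S_t=X$ for $t\leq0$ and $\delta(X)=1$, the integral of $\delta(S')$ is $H+I$.

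With the first row of constants, (\ref{w1}) therefore gives $H|X|\leq J+\kappa I+H$. By (\ref{volJ}),
$$\vol(P)\geq\frac K4(|X|-1)=\frac K8(V-10).$$
This is the first inequality.

With the second row, (\ref{w2}) gives $H|X|\leq J+\kappa I+H+\int\nu^*\,dt$.

\smallskip
{\bf Step 3: The 5--circuits.} Suppose that a pentagonal set $C$ is counted by $\nu^*$ at time $t$. If $C$ contains a node of $L$, then the least height in $C$ lies in $(t-H,t]$, because $C\subset S_{t-H}$. Otherwise $C$ is adjacent to a node of $L$. Its neighbors lie outside $R\supset S_t$, so the greatest height among its neighbors in $X$ lies in $(t-H,t]$. Thus $C$ is counted for a set of times of measure at most $2H$. If $C=X$, only the first alternative can occur, and the measure is at most $H$.

If $C\neq X$, then its circuit $Z$ is nontrivial. Indeed, $C$ has at least two nodes, and if $F$ were alone on the other side, then $Z$ would be the link of $F$ and $C$ would be $X$. As $Z$ determines $C$, it follows that $\int\nu^*\,dt\leq(2N(P)+1)H$. By (\ref{volJ}),
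$$\vol(P)\geq\frac K4\bigl(|X|-2-2N(P)\bigr)=\frac K8\bigl(V-12-4N(P)\bigr).$$
This concludes the proof of Theorem \ref{lower}.
\end{proof}

\section{Conclusion}

The estimates can now be attached to the reduction process.

\begin{theorem}\label{main}
Let $P_0$ be a compact right-angled hyperbolic polyhedron with $V$ vertices and $N$ nontrivial prismatic 5--circuits. Then $P_0$ can be reduced to a union $P_k$ of L\"obell polyhedra, through unions $P_1,\dots,P_k$ of nonincreasing volume, by $s$ edge surgeries and $d$ decompositions, in such a way that:
\begin{enumerate}
\item A surgery on an edge of length $\ell$ lowers the volume by more than $\frac{\pi}{4}\ell$.
\item $\vol(P_0)-\vol(P_k)\geq\max\left\{\frac{5v_3}{9}(s-3d-4),\ \frac{5v_3}{8}(s-2d-2N-4)\right\}$.
\item $\vol(P_0)\geq\max\left\{\frac{5v_3}{18}(V-10),\ \frac{5v_3}{16}(V-12-4N)\right\}$.
\end{enumerate}
In particular, $\vol(P_0)>\vol(L(n))$ whenever $9n\leq 2(V-10)$ or $4n\leq V-12-4N$.
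\end{theorem}

\begin{proof}
Statement (3) is Theorem \ref{lower}, and the last sentence follows from it by Corollary \ref{lobupper}. If $P_0$ is a L\"obell polyhedron, take $k=s=d=0$. Otherwise, reverse the sequence given by Theorem \ref{BEthm}. The volume does not increase, by Theorems \ref{decomp} and \ref{surgery}, and the latter gives (1).

The union $P_k$ consists of $d$ dodecahedra and one $L(n)$ with $n=5$ or $6$, and $V=4n+2s+10d$. Substituting this into (3) and using (\ref{lobvol}) gives
\begin{align*}
\vol(P_0)-\vol(P_k)&\geq\tfrac{5v_3}9\,s-1.49\,d-2.08,\\
\vol(P_0)-\vol(P_k)&\geq\tfrac{5v_3}8\,(s-2N)-1.14\,d-2.22.
\end{align*}
Since $\frac{5v_3}9>0.56$ and $\frac{5v_3}8>0.63$, these imply (2).
\end{proof}

\begin{corollary}\label{spectrum}
For each $\omega<\frac{5v_3}{18}$, only finitely many compact right-angled hyperbolic polyhedra satisfy $\vol(P)\leq\omega V$. Among those with $N=0$ the same holds for each $\omega<\frac{5v_3}{16}$, and it fails for $\omega=\frac{5v_3}{16}$.
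\end{corollary}

\begin{proof}
In both cases Theorem \ref{main}(3) bounds $V$, and there are finitely many polyhedra with a given number of vertices. The L\"obell polyhedra give the last claim, by Lemma \ref{lobN} and Corollary \ref{lobupper}.
\end{proof}

The final corollary, unlike the rest of the article, relies on a computer calculation. Let $A_1,A_2,\dots$ be the right-angled polyhedra in order of volume. By \cite[Table 1]{I2}, the volumes of $A_1,\dots,A_{12}$, truncated to two places, are
$$4.30,\ 6.02,\ 6.96,\ 7.56,\ 7.86,\ 8.00,\ 8.61,\ 8.67,\ 8.86,\ 8.94,\ 9.01,\ 9.20.$$
The L\"obell polyhedra among these are $A_1=L(5)$, $A_2=L(6)$, $A_4=L(7)$ and $A_{11}=L(8)$, and $A_7$ is the double of the dodecahedron.

\begin{corollary}\label{dodeca}
The dodecahedron is the unique compact right-angled hyperbolic polyhedron of least volume per vertex, namely $0.2153\ldots$.
\end{corollary}

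\begin{proof}
Suppose that $\vol(P)\leq0.2154\,V$. If $V\geq44$, then Theorem \ref{main}(3) gives $\vol(P)>0.217\,V$. So $V\leq42$ and $\vol(P)<9.05$, and hence $P=A_j$ with $j\leq11$. The polyhedron $A_{11}$ has 32 vertices and is excluded.

For $j\leq10$, the polyhedron $A_j$ has at most $20+2j$ vertices. This is clear for the L\"obell polyhedra. By Theorem \ref{BEthm}, any other $A_j$ admits an edge surgery or splits off a dodecahedron. In the first case the result is some $A_i$ with $i<j$, and induction applies. In the second case, Theorem \ref{decomp} forces both pieces to be dodecahedra, so that $j=7$ and there are 30 vertices. The list shows that $\vol(A_j)>0.22\,(20+2j)$ for $2\leq j\leq10$. Therefore $j=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} I. Agol, P. Storm and W. Thurston, {\it Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N. Dunfield, J. Amer. Math. Soc. 20 (2007), 1053--1077.

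\bibitem{AVS} D. Alekseevskij, E. Vinberg and A. Solodovnikov, {\it Geometry of spaces of constant curvature}, in Geometry II, Encyclopaedia Math. Sci. 29, Springer, 1993.

\bibitem{ABVE} S. Alexandrov, N. Bogachev, A. Vesnin and A. Egorov, {\it On volumes of hyperbolic right-angled polyhedra}, Sb. Math. 214 (2023), 148--165.

\bibitem{And} E. Andreev, {\it On convex polyhedra in Lobachevskii spaces}, Math. USSR-Sb. 10 (1970), 413--440.

\bibitem{At} C. Atkinson, {\it Volume estimates for equiangular hyperbolic Coxeter polyhedra}, Algebr. Geom. Topol. 9 (2009), 1225--1254.

\bibitem{BS} A. Bobenko and B. Springborn, {\it Variational principles for circle patterns and Koebe's theorem}, Trans. Amer. Math. Soc. 356 (2004), 659--689.

\bibitem{BE} V. Buchstaber and N. Erokhovets, {\it Constructions of families of three-dimensional polytopes, characteristic patches of fullerenes, and Pogorelov polytopes}, Izv. Math. 81 (2017), no. 5.

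\bibitem{BEMPP} V. Buchstaber, N. Erokhovets, M. Masuda, T. Panov and S. Park, {\it Cohomological rigidity of manifolds defined by right-angled 3-dimensional polytopes}, arXiv:1610.07575.

\bibitem{CL} B. Chow and F. Luo, {\it Combinatorial Ricci flows on surfaces}, J. Differential Geom. 63 (2003), 97--129.

\bibitem{CdV} Y. Colin de Verdi\`ere, {\it Un principe variationnel pour les empilements de cercles}, Invent. Math. 104 (1991), 655--669.

\bibitem{EV1} A. Egorov and A. Vesnin, {\it Volume estimates for right-angled hyperbolic polyhedra}, Rend. Istit. Mat. Univ. Trieste 52 (2020), 565--576.

\bibitem{EV2} A. Egorov and A. Vesnin, {\it Spectra of normalized volumes of right-angled hyperbolic polyhedra}, Siberian Math. J. 67 (2026), 756--773; arXiv:2605.18558.

\bibitem{FG} D. Futer and F. Gu\'eritaud, {\it From angled triangulations to hyperbolic structures}, Contemp. Math. 541 (2011), 159--182.

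\bibitem{I1} T. Inoue, {\it Organizing volumes of right-angled hyperbolic polyhedra}, Algebr. Geom. Topol. 8 (2008), 1523--1565; arXiv:0809.2111.

\bibitem{I2} T. Inoue, {\it The 825 smallest right-angled hyperbolic polyhedra}, arXiv:1512.01761.

\bibitem{Pog} A. Pogorelov, {\it A regular partition of Lobachevskian space}, Mat. Zametki 1 (1967), 3--8.

\bibitem{RV} D. Repov\v s and A. Vesnin, {\it Two-sided bounds for the volume of right-angled hyperbolic polyhedra}, Math. Notes 89 (2011); arXiv:1104.3437.

\bibitem{Riv} I. Rivin, {\it Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. 139 (1994), 553--580.

\bibitem{V} A. Vesnin, {\it Volumes of hyperbolic L\"obell 3-manifolds}, Math. Notes 64 (1998), 15--19.

\end{thebibliography}

\end{document}
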